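\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title{Quite complete o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C64; Secondary: 03C55, 12J15}
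\keywords{O-minimality, cuts, cofinality, symmetric closure, exponentiation}

\begin{abstract}
An ordered structure is symmetrically complete if none of its Dedekind cuts has the same cofinality on both sides. Shelah proved that every real closed field has a prime symmetrically complete extension. We show that an arbitrary o-minimal structure has a symmetrically complete elementary extension if and only if it defines no function of exponential growth on an interval of infinite length in a definable field. In that case it has a prime one. Power boundedness is not sufficient. For a real closed field $K$ we compute the cardinality of the prime extension exactly; it is at most $2^{|K|+\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

Which ordered structures have an elementary extension in which every chain of closed bounded intervals has a common point? This property amounts to the absence of Dedekind cuts with equal cofinalities on the two sides, and is called \emph{symmetric completeness}. Answering a question of Csirmaz, Shelah \cite{Sh757} proved that every real closed field $K$ has a prime symmetrically complete extension, of cardinality at most $2^{|K|^++\aleph_1}$. The 2016 version of his paper records a question of Malliaris, whether the theorem holds for all o-minimal theories, and notes that it fails for the theory of the real exponential field. We determine exactly when it holds.

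O-minimal structures here are densely ordered without endpoints. They need not expand a group, and the language may be uncountable.

\begin{definition}\label{segment}
1) A \emph{field interval} of $M$ is an open interval $R$ with definable operations making it an ordered (hence real closed) field under the order of $M$. Parameters are allowed.

2) An \emph{exponential segment} of $M$ consists of a field interval $R$, an element $w\in R$ greater than every integer of $R$, and a definable differentiable function $E:[0,w]\to R$ with $E'\ge E>0$.

3) The \emph{depth} $d(M)$ is the least infinite regular cardinal $\kappa$ such that $M$ has no strictly monotone sequence of length $\kappa$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be an o-minimal structure with theory $T$, and let $\kappa=\max\{d(M),|T|^+,\aleph_2\}$.

1) $M$ has a symmetrically complete elementary extension if and only if $M$ has no exponential segment.

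2) In that case there is a symmetrically complete $N\succeq M$, the \emph{symmetric closure} of $M$, such that:
\begin{enumerate}
\item[(a)] $N$ fills no asymmetric cut of $M$, and embeds elementarily over $M$ into every symmetrically complete elementary extension of $M$;
\item[(b)] up to isomorphism over $M$, it is the only symmetrically complete model obtainable from $M$ by successively filling symmetric cuts (see \ref{construction});
\item[(c)] $d(N)\le\kappa$ and $|N|\le 2^{<\kappa}\le 2^{|M|+|T|+\aleph_1}$.
\end{enumerate}
\end{theorem}

For fields more is true.

\begin{theorem}\label{fields}
Suppose also that $M$ expands a real closed field and has no exponential segment.

1) Any symmetrically complete elementary extension of $M$ with the embedding property in (a) is isomorphic to $N$ over $M$.

2) If $M$ is non-archimedean and $|T|\le\aleph_1$, then $d(N)=\kappa$ and $|N|=2^{<\kappa}$.
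\end{theorem}

So for a real closed field $K$, Shelah's bound $2^{|K|^++\aleph_1}$ can be replaced by $2^{|K|+\aleph_1}$. The new bound is attained by every countable non-archimedean $K$, and by every uncountable $K$ with an increasing sequence of length $|K|$.

\begin{conclusion}\label{examples}
1) Let $T$ be the theory of an o-minimal expansion of the real field. If this expansion is polynomially bounded, every model of $T$ has a symmetric closure. Otherwise exactly the archimedean models do.

2) There is a power bounded o-minimal theory of fields with no symmetrically complete model.
\end{conclusion}

The proof of \ref{main} runs as follows.
\begin{enumerate}
\item[(a)] We fill symmetric cuts of cofinality $<\kappa$ until none remain. It then suffices to show that the resulting model $N$ has no monotone $\kappa$-sequence.
\item[(b)] To a cut $p$ we attach the ordered group $G_p$ of definable germs preserving it. If one side of a cut $p$ of $N$ has cofinality $\ge\kappa$, then so do the other side and $G_p$ (\S3).
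\item[(c)] From one such cut we obtain one in a group-interval, then one in a field interval, and finally an exponential segment of $N$ (\S4).
\item[(d)] We show that filling symmetric cuts cannot create the first exponential segment (\S4).
\item[(e)] We show that an exponential segment forces a symmetric cut (\S6).
\end{enumerate}

Two ideas come from \cite{Sh757}: passing from a cut to an additive and then a multiplicative cut, and playing the cofinalities $\aleph_0$ and $\aleph_1$ against each other. The argument of \S6 adapts the one Shelah gave for arithmetic in \cite[\S2]{Sh405} and extended in the last section of \cite{Sh757}. Related obstructions appear in \cite{KKS97} and \cite{MS}.

Kuhlmann, Kuhlmann and Shelah \cite{KKS15} describe the symmetrically complete ordered groups and fields as Hahn products and power series fields, and prove the extension theorem for ordered abelian groups. For the related property of spherical completeness under a $T$-convex valuation, the dividing line is known to be power boundedness; see the account in \cite{Fr}. By \ref{examples}(2), ours is a different line. A version of Lemma \ref{small} for $\kappa=\aleph_1$ is due to Freni and Matthews \cite[Theorem 62]{FM}.

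\section{O-minimal Structures}

We work in a monster model $\fC$ of a complete o-minimal theory $T$. The letters $A,B,Y$ denote small definably closed sets, $L,M,N$ denote models, and $A\gen Z$ is the definable closure of $A\cup Z$. We use monotonicity, exchange, cell decomposition \cite{vdD}, and the existence of prime atomic models over sets \cite{PiS}.

\subsection{Cuts}

\begin{definition}
1) A \emph{cut} of $A$ is a partition $p=(p^-,p^+)$ of $A\cup\{\pm\infty\}$ into nonempty sets with $p^-<p^+$. We identify it with the non-algebraic $1$-type it determines. It \emph{lies in} $(x,y)$ if $x\in p^-$ and $y\in p^+$.

2) The \emph{cofinality} of $p$ is the pair consisting of the cofinality of $p^-$ and the coinitiality of $p^+$. We call these the cofinalities of the two sides; each is $1$ or infinite. The cut is \emph{symmetric} if they are equal. A model is \emph{symmetrically complete} if it has no symmetric cut.

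3) $G_p$ is the group of germs at $p$ of $A$-definable functions mapping $p$ to itself.
\end{definition}

Let $c$ realize $p$. The map $g\mapsto g(c)$ identifies $G_p$ with the set of realizations of $p$ in $A\gen c$, and so orders $G_p$, independently of $c$. Members of $G_p$ are increasing near $p$, and inversion reverses the order of $G_p$.

\begin{observation}\label{basic}
1) If $B\supseteq A$ does not realize the cut $p$ of $A$, then $p$ has a unique extension to $B$, and this has the same cofinality.

2) Suppose that $a,f(a)\notin A$, with $f$ definable over $A$. Then $f$ is a monotone bijection between $A$-definable intervals around $a$ and $f(a)$. So their cuts have the same cofinality, up to the order of the pair. Also, for $a,b\notin A$, if $\tp(b/A)$ is realized in $A\gen a$, then $\tp(a/A)$ is realized in $A\gen b$.

3) $A$ is a model if and only if it has no cut of cofinality $(1,1)$.

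4) In a symmetrically complete model, a transfinite sequence of closed bounded intervals, each in the interior of all earlier ones, has a common point. Otherwise the endpoints would define a symmetric cut.
\end{observation}

\subsection{Constructions}

\begin{definition}\label{construction}
A sequence $(a_\xi)_{\xi<\lambda}$ is a \emph{construction} over $A$ if each $a_\xi$ either belongs to $A_\xi=A\gen{a_\eta:\eta<\xi}$ or realizes a symmetric cut of $A_\xi$. We then call $A_\lambda$ \emph{constructible} over $A$.
\end{definition}

Note that cuts of cofinality $(1,1)$ may be used. Fix a construction for the next two lemmas.

\begin{lemma}\label{constr}
1) Every cut of $A$ realized in $A_\lambda$ is symmetric.

2) $A_\lambda$ embeds elementarily over $A$ into every symmetrically complete model containing $A$.

3) For $b\in A_\lambda$, the same sequence is a construction over $A\gen b$.
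\end{lemma}

\begin{proof}
1) Consider the first $A_{\xi+1}$ realizing the cut, and apply \ref{basic}(1),(2).

2) By \ref{basic}(1), a symmetrically complete model realizes each symmetric cut of each of its definably closed subsets. Now use induction on $\xi$.

3) Fix $\xi$ and put $B=A_\xi$, $a=a_\xi$, $p=\tp(a/B)$. Assume $a\notin B\gen b$. If $B\gen b$ omits $p$, use \ref{basic}(1). Otherwise replace $b$ by a realization of $p$ in $B\gen b$; this generates the same set over $B$. By exchange $b\notin B\gen a$, and by (1), applied to the rest of the construction, $\tp(b/B\gen a)$ is symmetric.

Let $U=\{g\in G_p:g(a)<b\}$ and $V=G_p\setminus U$. The left side of $\tp(b/B\gen a)$ has the cofinality of $U$, or that of $p^-$ if $U$ is empty. The right side has the coinitiality of $V$, or that of $p^+$ if $V$ is empty. Since $g(b)<a$ is equivalent to $g^{-1}\in V$, the cut $\tp(a/B\gen b)$ is described in the same way by $(V^{-1},U^{-1})$. As $p$ is symmetric, its cofinality is the same pair reversed.
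\end{proof}

For $A\subseteq B\subseteq A_\lambda$ write $B_\xi=B\gen{a_\eta:\eta<\xi}$. Call $B$ \emph{good} if for each $\xi$, either $a_\xi\in B_\xi$ or $B_\xi$ omits $\tp(a_\xi/A_\xi)$. The set $A$ is good, and so is the union of a chain of good sets. By \ref{basic}(1), our sequence is a construction over every good set.

\begin{lemma}\label{good}
Let $B$ be good and let $q$ be a cut of $B$ realized in $A_\lambda$. Let $\xi$ be least such that $B_{\xi+1}$ realizes $q$. If $b\in B_{\xi+1}$ realizes $q$, then $B\gen b$ is good.
\end{lemma}

\begin{proof}
For $\eta>\xi$ we have $B_\eta\gen b=B_\eta$. By exchange $a_\xi\in B_\xi\gen b$. Now let $\eta<\xi$ and $a_\eta\notin B_\eta$. The cut $\tp(b/B_\eta)$ is omitted in $B_\eta\gen{a_\eta}$, so by \ref{basic}(2) $\tp(a_\eta/B_\eta)$ is omitted in $B_\eta\gen b$. As $B$ is good, this last cut is the only extension of $\tp(a_\eta/A_\eta)$ to $B_\eta$. Hence $B_\eta\gen b$ omits $\tp(a_\eta/A_\eta)$.
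\end{proof}

\begin{proposition}\label{unique}
Two symmetrically complete models $N,N'$ that are constructible over $A$ are isomorphic over $A$.
\end{proposition}

\begin{proof}
Embed $N$ into $N'$ as in \ref{constr}(2). By \ref{good} we can keep the image good, for a fixed construction of $N'$, at every step. Then $N'$ is constructible over the final image, which has no symmetric cuts. By \ref{constr}(1) the image is $N'$.
\end{proof}

\subsection{Groups and fields}

A \emph{group-interval} is an open interval with a definable partial addition making it a copy of $(-a,a)$, $(0,a)$ or $(-a,0)$ in a divisible ordered abelian group, where $a=\infty$ is allowed. These are the generalized group-intervals of \cite[\S3]{EPR}. An interval is \emph{short} if it is a finite union of points and group-intervals. Shortness is preserved by definable monotone bijections. Shortness of $(x,y)$ is expressed by a disjunction of at most $|T|$ formulas $\rho(x,y)$ without parameters \cite[\S4]{EPR}.

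\begin{fact}[{\cite[Theorem 2]{EPR}}]\label{epr}
If $I,J$ are open intervals and a definable function $I\times J\to\fC$ is continuous and strictly monotone in each variable, then $I$ or $J$ is short.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{PeS}}]\label{trichotomy}
Let $I=[-b,b]$ be a closed interval about the zero of a group-interval of $\fC$. If no subinterval of $I$ is a field interval, then every definable partial function $I^n\to I$ is piecewise affine, in the sense of an ordered vector space over an ordered division ring in which $(I,+,<)$ is an interval.
\end{fact}

Here we have named the parameters of the function and used quantifier elimination for ordered vector spaces.

\begin{fact}[\cite{OPP}]\label{opp}
A real closed field definable in an o-minimal expansion of a real closed field $R$ is definably isomorphic to $R$.
\end{fact}

A field interval is in definable bijection with each of its open subintervals. So by \ref{opp}, two field intervals that meet are definably isomorphic. The isomorphism is unique, because the fixed field of a definable automorphism is infinite and definable, hence everything. By compactness these isomorphisms are uniformly definable when the fields range over a definable family.

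\begin{observation}\label{overspill}
Let $R$ be a field interval of $M$.

1) If $R(M)$ is non-archimedean and $R(\fC)$ carries an exponential segment, then so does $R(M)$.

2) If $c>0$, $f$ is definable, positive and $C^1$ on $[c,2c]$, and $xf'(x)/f(x)$ is positive infinite throughout $[c,2c]$, then $R$ carries an exponential segment.
\end{observation}

\begin{proof}
1) Consider the $w>0$ for which some instance of the formula defining $E$ satisfies $E'\ge E>0$ on $[0,w]$. They form an $M$-definable set containing all positive integers. By o-minimality it contains an infinite element of $R(M)$.

2) Let $2w$ be the minimum of $xf'/f$ on $[c,2c]$, and put $E(s)=f(c+cs/w)$.
\end{proof}

\section{Depth}

In this section $\kappa$ is regular and $\kappa\ge\max\{d(M),|T|^+,\aleph_2\}$. A \emph{$\kappa$-sequence} is a strictly monotone sequence of length $\kappa$.

\begin{observation}\label{count}
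A linear order with no $\kappa$-sequence has cardinality at most $2^{<\kappa}$.
\end{observation}

\begin{proof}
This is classical. Well-order the points and insert them one at a time into a binary search tree. A path of length $\kappa$ would contain a $\kappa$-sequence. So distinct points receive distinct binary addresses of length $<\kappa$.
\end{proof}

\begin{lemma}\label{small}
If $|Z|<\kappa$, then $M\gen Z$ has no $\kappa$-sequence.
\end{lemma}

\begin{proof}
Call a subset of $M^n$ \emph{external} if it is the trace of a $\fC$-definable set. Projections of external sets are external \cite{BP,Sh783}.

There are fewer than $\kappa$ functions definable over $Z$. So if the lemma fails there is a $\kappa$-sequence, say increasing, of the form $f(t_i)$ with $t_i\in M^n$ and $f$ fixed. The set $S=\{t\in M^n:f(t)<f(t_i)\text{ for some }i\}$ is external. The relation $f(t)\le f(t')$ is an external linear preorder on $S$ of cofinality $\kappa$. We show by induction on $n$ that no external linear preorder on a subset $S$ of $M^n$ has cofinality $\kappa$.

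Let $n=1$ and let $(u_i)_{i<\kappa}$ be increasing and cofinal for the preorder $\preccurlyeq$. For some $k$, each set $S_j=\{u\in S:u\preccurlyeq u_j\}$ is a union of at most $k$ convex subsets of $M$.

Any $W\subseteq M$ of size $\kappa$ has a point with $\kappa$ points of $W$ on each side. Otherwise, say, $\kappa$ of its points each have fewer than $\kappa$ points of $W$ below them, and these contain a $\kappa$-sequence. Hence there are $2k+1$ disjoint convex sets, each containing $\kappa$ of the $u_i$. For large $j$, each of them meets both $S_j$ and its complement. A convex subset of $S_j$ then meets at most two of them, a contradiction.

Let $n>1$ and project $S$ to $M^{n-1}$. By the case $n=1$, no fibre is cofinal in $S$. Compare points of the projection by inclusion of the downward closures of their fibres. This is an external linear preorder of cofinality $\kappa$, contrary to the inductive hypothesis.
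\end{proof}

\begin{proposition}\label{deep}
Let $N$ be constructed over $M$ using only cuts whose sides have cofinality $<\kappa$. If one side of a cut $p$ of $N$ has cofinality $\ge\kappa$, then both sides of $p$ and the group $G_p$ have cofinality $\ge\kappa$.
\end{proposition}

\begin{proof}
Let $(a_\xi)_{\xi<\lambda}$ be the construction; we may assume $a_\xi\notin M_\xi$ for all $\xi$. For $X\subseteq\lambda$ put $M_X=M\gen{a_\xi:\xi\in X}$. Call $X$ \emph{supported} if for each $\xi\in X$, the set $M_{X\cap\xi}\cup\{\pm\infty\}$ is cofinal in the left side and coinitial in the right side of $\tp(a_\xi/M_\xi)$. Unions of supported sets are supported. Any fewer than $\kappa$ elements of $N$ lie in $M_X$ for some supported $X$ of size $<\kappa$.

If $X$ is supported and $\xi\in X$, then $M_\xi$ omits $\tp(a_\xi/M_{X\cap\xi})$. So by \ref{good} and induction, $M_X$ is good. Hence by \ref{constr}(1),(3):
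\begin{enumerate}
\item[$(*)$] if $X$ is supported and $a\in N$, then every cut of $M_X$, or of $M_X\gen a$, that is realized in $N$ is symmetric.
\end{enumerate}

By symmetry, assume that $p^-$ has cofinality $\ge\kappa$. In each case below we are given $\theta<\kappa$ and choose $\sigma\in\{\aleph_0,\aleph_1\}\setminus\{\theta\}$. We build a continuous increasing chain $(X_i)_{i\le\sigma}$ of supported sets of size $<\kappa$, and write $B_i=M_{X_i}$, $B=B_\sigma$. By \ref{small}, every subset of $B_i$ has cofinality and coinitiality $<\kappa$. The same holds in $B_i\gen c$ for any $c\in\fC$.

\step{Case 1} $p^+$ has coinitiality $\theta<\kappa$.

Let $B_0\cup\{\infty\}$ contain a coinitial subset of $p^+$. Let $B_{i+1}$ contain a member of $p^-$ above $p^-\cap B_i$. Then $p\rest B$ has cofinality $(\sigma,\theta)$. It is realized in $N$, since $p^-\cap B$ is bounded in $p^-$. This contradicts $(*)$.

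\step{Case 2} Both sides have cofinality $\ge\kappa$, but $G_p$ has cofinality $\theta<\kappa$.

Let $c$ realize $p$, and let $B_0$ contain parameters for a cofinal subset of $G_p$. Choose $x_i\in p^-$ and $y_i\in p^+$ such that all members of $B_i\gen c\cap[x_i,y_i]$ realize $p$, and put $x_i,y_i$ into $B_{i+1}$. Then $q=p\rest B$ has cofinality $(\sigma,\sigma)$, and each realization of $q$ in $B\gen c$ realizes $p$. Thus $G_q$ consists of the $B$-definable members of $G_p$, and has cofinality $\theta$.

Choose $a\in p^-$ and $a'\in p^+$ realizing $q$. The realizations of $q$ in $B\gen a$ are the $g(a)$ with $g\in G_q$. They all lie in $p^-$, as $g(a)<g(c)$. So $\tp(a'/B\gen a)$ has cofinality $(\theta,\sigma)$, contradicting $(*)$.
\end{proof}

\section{Proof of the Theorem}

\begin{proposition}\label{growth}
Let $N$ be a model and $\kappa>|T|$ be regular. Call a cut of $N$ \emph{deep} if one of its sides has cofinality $\ge\kappa$. Suppose that for each deep cut $p$, both sides and $G_p$ have cofinality $\ge\kappa$. If there is a deep cut, then $N$ has an exponential segment.
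\end{proposition}

\begin{proof}
Definable monotone bijections take deep cuts to deep cuts. Neither the hypothesis nor the conclusion is affected by reversing the order of $N$.

\step{Step I} Some deep cut lies in a group-interval.

Suppose not. Then no deep cut lies in a short interval. Let $p$ be deep and let $c$ realize it. We show that every member of $G_p$ is bounded above by a $\emptyset$-definable member, which is impossible as $|T|<\kappa$. By induction on the number of parameters, it suffices to prove the following: if $B\subseteq N$, $u\in N\setminus B$, $F$ is $B$-definable and $F(\cdot,u)\in G_p$, then some $B$-definable member of $G_p$ is $\ge F(\cdot,u)$.

The pair $(c,u)$ is independent over $B$. So it belongs to an open $B$-definable cell
\[
\{(x,v):x\in I,\ h_1(x)<v<h_2(x)\}
\]
on which $F$ is continuous, locally strictly increasing in $x$, and either constant or strictly monotone in $v$. In the constant case $F(\cdot,u)$ is itself $B$-definable near $p$. So assume the other case.

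Suppose $h_2$ is not constant near $p$. Then $h_2(c)$ realizes a deep cut $r$ of $N$, with $u\in r^-$. For $u<u'\in r^-$, the cell contains $I'\times(u,u')$ for some interval $I'$ of $N$ in which $p$ lies. By \ref{epr}, $(u,u')$ is short. As $\cf(r^-)>|T|$, a single formula $\rho(u,u')$ witnesses this for cofinally many $u'\in r^-$. By o-minimality it holds for some $u'\in r^+$. Then $r$ lies in a short interval, a contradiction. The same argument applies to $h_1$.

So we may take the cell to be a $B$-definable rectangle $I\times J$, and $J$ is short by \ref{epr}. Put $g(x)=\sup F(x,J)$; then $g(c)\ge F(c,u)$. If $g(c)$ did not realize $p$, then for $x\in p^-$ close enough to $p$ the short interval $F(x,J)$ would meet both $p^-$ and $p^+$. Hence $g\in G_p$, as required.

\step{Step II} Passing to an additive cut.

Let a deep cut $p$ lie in a group-interval. Reversing the order if necessary, it lies in the positive part $(0,a)$. Let $q$ be the cut whose right side is the upward closure of
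\[
\{y-x: 0<x<y<a,\ x\in p^-,\ y\in p^+\}.
\]
Both sides of $p$ have cofinality $\ge\kappa$, so $q^+$ has coinitiality $\ge\kappa$. Thus $q$ is deep, and in particular $q^-$ has positive members. Bisecting $[x,y]$ shows that $q^+\cap(0,a)$ is closed under halving. So the positive elements of $\fC$ below $q^+$ are closed under addition.

\step{Step III} Some deep cut lies in a field interval.

Keep $q$ and $(0,a)$ from Step II. We use differences to compress an interval, as in the study of o-minimal groups (compare \cite{MiS}). It suffices to find:
\begin{enumerate}
\item[$\boxplus$] an interval $J$ in which $q$ lies, and a definable $\Phi:J\times(0,\eps_1)\to(0,a)$, strictly monotone in its first variable, with $\sup_{y\in J}\Phi(y,\eps)\to0$ as $\eps\to0$.
\end{enumerate}

Indeed, assume $\boxplus$, and suppose that no subinterval of $(0,a)$ is a field interval. This is then also true in $\fC$. After restricting $\Phi$ and translating its arguments and values into a small closed interval, with its midpoint as zero, we may apply \ref{trichotomy}. So $\Phi$ is affine on some box $J_1\times(0,\eps_2)$. For distinct $y,y'\in J_1$, the difference $\Phi(y,\eps)-\Phi(y',\eps)$ is then a nonzero constant, contradicting $\boxplus$. Hence $(0,a)$ contains a field interval, and by translation some $(0,\delta)$ is one. For small $\eps$, the map $\Phi(\cdot,\eps)$ takes $q$ to a deep cut lying in $(0,\delta)$.

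Now let $g\in G_q$ and consider $\Phi(y,\eps)=g(y+\eps)-g(y)$. By cell decomposition there are $J=[x_0,x_1]$, with $0<x_0\in q^-$ and $x_1\in q^+$, and $\eps_1>0$, such that:
\begin{itemize}
\item $g$ is continuous and increasing on $[x_0,x_1+\eps_1]$, with values in $(0,a)$;
\item on $J\times(0,\eps_1)$, $\Phi$ is either strictly monotone in $y$ or independent of $y$.
\end{itemize}
In the first case $\boxplus$ holds, since the supremum is attained at $x_0$ or $x_1$.

In the second case, for each $h$ the function $y\mapsto g(y+h)-g(y)$ on $[x_0,x_1-h]$ is locally constant, hence constant. So $\ell(h)=g(x_0+h)-g(x_0)$ is additive and increasing on $[0,x_1-x_0]$, and $x_1-x_0\in q^+$. Let $c$ realize $q$. Then $\ell(c)<g(x_0+c)$, which realizes $q$. So $\mu(x)=x+\ell(x)$ belongs to $G_q$, and
\[
g(c)=g(x_0)+\ell(c-x_0)\le\mu(c).
\]

We may therefore assume that $G_q$ has a cofinal set of germs of maps that are additive on intervals $[0,e]$ with $e\in q^+$. As $\cf(G_q)>|T|$, one formula defines infinitely many distinct such germs. As $q^+$ has uncountable coinitiality, one $e\in q^+$ serves for infinitely many of them. So there is an infinite definable family of additive maps $[0,e]\to[0,a)$.

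A definable additive map on $[0,e]$ is zero or strictly monotone: this is so near $0$, and hence near every point in the same way. Applying this to differences, a member of our family is determined by its value $z$ at $e$; call it $\mu_z$. These values form an infinite definable set, so they include an interval $[z,z+\eps_1]$. Now
\[
\Phi(y,\eps)=\mu_{z+\eps}(y)-\mu_z(y)\qquad(0<y<e)
\]
is strictly increasing in $y$, with values in $(0,\eps)$. This gives $\boxplus$.

\step{Step IV} The exponential segment.

Let a deep cut lie in a field interval $R$; we may take the cut to be positive. Step II, applied to $(R,+)$, gives a deep cut $q$ such that the positive part of $q^-$ is closed under addition. After scaling, $1\in q^-$. Applying Step II to $q$ in $(R^{>0},\cdot)$ gives a deep cut $r$. Here $2\in r^-$, because $y/x>2$ whenever $0<x\in q^-$ and $y\in q^+$. So if $c$ realizes $r$, then so do $2c$ and all $c^n$, $n\ge1$.

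Since $G_r$ has uncountable cofinality, some $g\in G_r$ exceeds all the germs $x^n$. The function $g(x)/x^n$ is greater than $c$ at $c$, and is less than $c$ at members of $r^-$ near $r$. So it is increasing near $r$. Thus $xg'(x)/g(x)\ge n$ for every $n$ and every realization $x$ of $r$, in particular throughout $[c,2c]$. The field $R(N)$ is non-archimedean, since it contains a $\kappa$-sequence. Now \ref{overspill} gives an exponential segment of $N$.
\end{proof}

\begin{lemma}\label{preserve}
If the model $N$ is constructible over $M$ and has an exponential segment, then $M$ has one.
\end{lemma}

\begin{proof}
Let $R$ carry the segment and pick $b\in R(N)$. Let $N_0\preceq N$ be prime over $Mb$. By elementarity $b$ belongs to a field interval $R_0$ defined over a finite tuple $e_0$ from $N_0$. As $R_0$ meets $R$, the field $R_0(N)$ carries an exponential segment and is non-archimedean.

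If $R_0\cap M\gen{b,e_0}$ were archimedean, a positive infinite element of $R_0(N)$ would realize a cut of $M\gen{b,e_0}$ of cofinality $(\aleph_0,1)$. This contradicts \ref{constr}(1),(3). So $R_0(N_0)$ is non-archimedean, and by \ref{overspill}(1) it carries an exponential segment. If $b\in M$ we are done. Otherwise $\tp(b/M)$ is symmetric, so both of its sides have infinite cofinality.

Fix formulas defining this segment of $N_0$. Call a tuple $e$ a \emph{code} if with parameter $e$ they define a field interval $R_e$, an element $w_e>0$ of $R_e$, and a function on $[0,w_e]$ with $E'\ge E>0$. This is a first-order condition. Since $N_0$ is atomic over $Mb$, there is a formula $\vartheta(e,x)$ over $M$ such that $\vartheta(e,b)$ is consistent and all its solutions are codes with $b\in R_e$ and $w_e$ infinite. Choose an $M$-definable open interval $I\ni b$ such that for each $x\in I$ the formula $\vartheta(e,x)$ has solutions, and all are codes with $x\in R_e$.

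For codes $e',e$ whose fields meet, let $\iota_{e',e}:R_{e'}\to R_e$ be the unique definable isomorphism. It is uniformly definable. For each code $e$ define
\[
W_e:I\cap R_e\to R_e,\qquad W_e(x)=\inf\{\iota_{e',e}(w_{e'}):\vartheta(e',x)\}.
\]
By uniqueness, $W_e=\iota_{e',e}\circ W_{e'}$ on $I\cap R_e\cap R_{e'}$. So the conditions ``$W_e$ is nondecreasing near $x$'', ``$W_e$ is nonincreasing near $x$'' and ``$W_e(x)\ge n$'' do not depend on the code $e$ with $x\in R_e$. They define subsets of $I$ over $M$.

The set where the first two both fail meets each $R_e$ in a finite set. It therefore contains no interval, and is finite. Shrinking $I$ around $b$, we may assume that one of the two holds throughout $I$; say the first.

Each set $I_n=\{x\in I:W_e(x)\ge n\}$ is then a final segment of $I$. Indeed, if $x\in I_n$, then the infimum of the points of $I\setminus I_n$ above $x$, if there were any, would contradict local monotonicity. Also $b\in I_n$ for every $n$. Choose $x\in I\cap M$ above $b$, and $e$ in $M$ with $\vartheta(e,x)$. Then $w_e\ge W_e(x)\ge n$ for every $n$, so $e$ codes an exponential segment of $M$.
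\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An exponential segment of $M$ remains one in each elementary extension, which therefore has a symmetric cut by \ref{obstruction} below.

Suppose that $M$ has no exponential segment. Inside a $\kappa$-saturated elementary extension of $M$, carry out a construction that fills symmetric cuts with sides of cofinality $<\kappa$ for as long as there are any. Let $N$ be the result. It is a model by \ref{basic}(3), and has no exponential segment by \ref{preserve}. By \ref{deep} and \ref{growth} it has no deep cut, and hence no $\kappa$-sequence. So any symmetric cut of $N$ would have sides of cofinality $<\kappa$, and there are no such cuts.

Thus $N$ is symmetrically complete and $d(N)\le\kappa$. Clause (a) follows from \ref{constr} and clause (b) from \ref{unique}. The rest of (c) follows from \ref{count}, as $\kappa\le(|M|+|T|+\aleph_1)^+$.
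\end{proof}

\begin{proof}[Proof of Conclusion \ref{examples}]
1) By \ref{opp} we need only consider the underlying field, so archimedean models have no exponential segment. If the real structure is not polynomially bounded, it defines $\exp$ \cite{Mi94}, and every non-archimedean model has an exponential segment.

Conversely, suppose some model has one. Then in the real structure one formula defines, for each real $w>0$, a function $E_w$ with $E_w'\ge E_w>0$ on $[0,w]$. By definable choice we may take $w\mapsto E_w(w)/E_w(0)$ to be definable. This function is $\ge e^w$, so the structure is not polynomially bounded.

2) Take a nonprincipal ultraproduct of the structures $(\bbR,<,+,\cdot,f_n)$, where $f_n(x)=|x|^n$. It is definable in an ultrapower of the real exponential field, so it is o-minimal \cite{Wi}. By \L o\'s's theorem it does not define an exponential function on the whole field, since no factor does. So it is power bounded \cite{Mi96}. In every model of its theory $w=f'(1)$ is infinite, and $s\mapsto f(1+2s/w)$ on $[0,w/2]$ is an exponential segment. Apply \ref{obstruction}.
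\end{proof}

\section{Concluding remarks}

We now prove Theorem \ref{fields}. Part (2) is immediate from \ref{main}(2)(c) and the following.

\begin{proposition}
If $L$ is a non-archimedean symmetrically complete ordered field, then $d(L)\ge\aleph_2$ and $|L|=2^{<d(L)}$.
\end{proposition}

\begin{proof}
Let $v$ be the natural valuation, with value group $V$. We first show that $V$ has an increasing sequence of length $\theta$ when $\theta=\aleph_1$, and when $\theta$ is any uncountable cardinal below $d(L)$.

For $\theta=\aleph_1$, fix an infinitesimal $\delta>0$ and put $\eps_0=1$. For $0<j<\omega_1$ choose $\eps_j$ with $n\delta<\eps_j<\eps_i/n$ for all $i<j$ and $n\ge1$. This is possible as $L$ has no $(\aleph_0,\aleph_0)$-cut. The values $v(\eps_j)$ increase. In particular $d(L)\ge\aleph_2$.

Let $\theta<d(L)$ be regular and uncountable, and let $(x_i)_{i<\theta}$ be increasing in $L$. Suppose $V$ has no increasing, hence no monotone, $\theta$-sequence. Then $v(x_j-x_i)$ is eventually constant in $j$, and its eventual value is eventually constant in $i$. Passing to a subsequence, all $v(x_j-x_i)$ with $i<j$ are equal. The standard parts of $(x_i-x_0)/(x_1-x_0)$ then form an increasing $\theta$-sequence of reals, which is absurd.

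Let $\theta<d(L)$ be singular, and let $(\theta_i)_{i<\tau}$ be cofinal in $\theta$, where $\tau=\cf(\theta)$. By the regular case, $V$ has increasing sequences of all lengths $<\theta$. It suffices to find an increasing $(h_i)_{i<\tau}$ in $V$ such that each $[h_i,h_{i+1}]$ contains an increasing sequence of length $\theta_i$. Call a subset of $V$ \emph{thin} if the lengths of its increasing sequences are bounded below $\theta$. Let $H$ be the convex subgroup of those $g$ for which $[0,|g|]$ is thin.

If $H$ is thin, a long enough increasing sequence meets at least $\tau$ cosets of $H$; take the $h_i$ in distinct cosets. If $H$ is not thin, then each $\theta_i$ occurs as a length in some $[0,g_i]\subseteq H$. Moreover no set of size $<\tau$ is cofinal in $H$, since a union of fewer than $\tau$ thin sets is thin. So we can choose the $h_i\in H$ recursively with $h_{i+1}=h_i+g_i$.

Now take positive $\eps_i$ $(i<\theta)$ with strictly increasing values. For binary sequences $s$ of length $i\le\theta$ we choose points $x_s$, and for $i<\theta$ we put $I_s=[x_s-2\eps_i,x_s+2\eps_i]$. Let $x_\emptyset=0$, $x_{s0}=x_s-\eps_i$ and $x_{s1}=x_s+\eps_i$. At a limit length $i$ choose $x_s\in\bigcap_{j<i}I_{s\rest j}$, using \ref{basic}(4). For $j<i<\theta$ we have $x_s\in I_{s\rest(j+1)}$, so $I_s$ lies in the interior of $I_{s\rest j}$ and the recursion continues. Since $I_{s0}\cap I_{s1}=\emptyset$, we obtain $|L|\ge2^\theta$. The upper bound is \ref{count}.
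\end{proof}

Part (1) of \ref{fields} follows from \ref{unique} and the next proposition, since an extension with the embedding property embeds into $N$.

\begin{proposition}
Let $M$ expand a real closed field and have no exponential segment, and let $N$ be its symmetric closure. Every $L$ with $M\preceq L\preceq N$ is constructible over $M$.
\end{proposition}

\begin{proof}
Definably closed sets are now models. For $M\subseteq Y\subseteq N$, let $\Gamma(Y)$ be the ordered set of classes of positive infinite elements, where $x\sim y$ if $x\le y^n$ and $y\le x^n$ for some $n$. A cut of $Y$ is \emph{multiplicative} if the positive part of its left side contains $2$ and is closed under multiplication. Equivalently, its realizations are positive infinite and their classes are not in $\Gamma(Y)$.

Call a cut of a linear order \emph{admissible} if its two cofinalities are equal or are both at most $\aleph_0$. Since $M$ is cofinal in $N$, a multiplicative cut of $Y$ realized in $N$ is symmetric exactly when the corresponding cut of $\Gamma(Y)$ is admissible. We prove three claims.

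\step{Claim 1} Each asymmetric cut $p$ of $Y$ is mapped to a multiplicative cut by a $Y$-definable function.

If one side has cofinality $1$, map $p$ to the cut at $+\infty$. Otherwise let $q^+$ consist of the differences $y-x$ with $x\in p^-$ and $y\in p^+$ (ignoring $\pm\infty$). The sets $p^+-x$ form an increasing chain of final segments with union $q^+$. If none of them is $q^+$, the coinitiality of $q^+$ is the cofinality of $p^-$. The same applies to the sets $y-p^-$ and the coinitiality of $p^+$. As $p$ is asymmetric, it must have the form $x+q$ or $y-q$.

So $q$ is asymmetric with both cofinalities infinite, and, as in Step II of \ref{growth}, the positive part of $q^-$ is closed under addition. Scale so that $1\in q^-$, and repeat the argument in the multiplicative group. As in Step IV of \ref{growth}, the resulting cut is multiplicative.

\step{Claim 2} For $c\in N$, the set $\Gamma(Y\gen c)\setminus\Gamma(Y)$ has at most one element.

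By exchange, we may assume that two new classes are represented by $c$ and $f(c)$, with $f$ definable over $Y$. If $|cf'(c)/f(c)|$ were infinite, the same would hold throughout $[c,2c]$. Then \ref{overspill}(2), applied to $f$ or $1/f$, would give an exponential segment of $N$, contrary to \ref{preserve}.

So $|xf'/f|\le n$ on $[x_0,c]$, for some $n$ and some $x_0\in Y$ with $1\le x_0<c$. Hence $c^{-n}\le f(c)/f(x_0)\le c^n$. If the class of $f(c)$ exceeded that of $c$, we would have $f(c)\sim f(x_0)\in Y$. So it does not, and by symmetry the two classes are equal.

\medskip
By Claim 2 and \ref{constr}(1), $\Gamma(N)$ arises from $\Gamma(M)$ by inserting points one at a time into admissible cuts.

\step{Claim 3} So does $\Gamma(L)$.

We can treat each cut of $\Gamma(M)$ separately. Let $\Delta$ be the set of points of $\Gamma(N)$ in such a cut, and let $\Delta'=\Delta\cap\Gamma(L)$. Assume $\Delta\ne\emptyset$. If the cut has uncountable cofinalities, then $\Delta$ is a single point, because the first insertion leaves two inadmissible cuts. So assume its cofinalities are countable.

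For $s\in\Delta$, let $\Delta_s$ be the set of points of $\Delta$ in the cut into which $s$ was inserted. Call $s$ an \emph{ancestor} of the other points of $\Delta_s$. This makes $\Delta$ a binary search tree. The ancestors of $s$ on its left are cofinal among the earlier points of $\Delta$ on its left, and likewise on the right. By admissibility, a point of level $\omega_1$ therefore has $\omega_1$ ancestors on each side and no descendants. So all levels are $\le\omega_1$. Comparison with lexicographic powers of finite orders shows that $\Delta$ has no $\omega_2$-sequence, and that no single countable level contains an $\omega_1$-sequence.

For each $s$ of countable level choose sequences $(l^s_i)_{i<\omega_1}$ and $(r^s_i)_{i<\omega_1}$, with repetitions allowed, that are respectively cofinal in $\{t\in\Delta'\cap\Delta_s:t\le s\}$ and coinitial in $\{t\in\Delta'\cap\Delta_s:t\ge s\}$. Omit either one if its set is empty. Let $D_\alpha$ consist of the $l^s_i$ and $r^s_i$ for which $i$ and the level of $s$ are below $\alpha$.

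For countable $\alpha$, the set $D_\alpha$ is a countable union of sets each of which embeds into one countable level. So it has no $\omega_1$-sequence. Hence we can insert $D=\bigcup_{\alpha<\omega_1}D_\alpha$, in order of $\alpha$, using only cuts with countable cofinalities.

A remaining point $b\in\Delta'\setminus D$ has level $\omega_1$. Its left ancestors $t$ are cofinal among all points of $\Delta$ below $b$, and each interval $[t,b)$ contains some $r^t_i\in D$. The same holds on the right. So the remaining points can be inserted in any order, each into a cut of cofinality $(\aleph_1,\aleph_1)$. This proves Claim 3.

\medskip
Choose representatives in $L$ for the points of $\Gamma(L)\setminus\Gamma(M)$, in the order given by Claim 3. By Claim 2 they form a construction over $M$ of a model $Y$ with $\Gamma(Y)=\Gamma(L)$. By Claim 1, $L$ realizes no asymmetric cut over any model between $Y$ and $L$. So any enumeration of $L$ completes the construction.
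\end{proof}

When $M$ does not expand a field, we have proved uniqueness only among constructible models. We leave the following open.

\begin{question}
Does Theorem \ref{fields}(1) hold for every o-minimal structure without an exponential segment?
\end{question}

\section{Symmetric cuts exist in the exponential case}

This section uses nothing from \S\S3--5.

\begin{theorem}\label{obstruction}
An o-minimal structure with an exponential segment has a symmetric cut.
\end{theorem}

\begin{proof}
Let $(R,w,E)$ be the segment; all arithmetic is in $R$. We first slow $E$ down. Put $h=E/E'$, so $0<h\le1$. Apart from finitely many points, $[0,w]$ splits into finitely many intervals on each of which $h$ is $C^1$ and either $|h'|\le w^{-1/2}$ throughout or $|h'|>w^{-1/2}$ throughout. One of them has length at least $w/k$ for some integer $k$. On that one the second alternative is impossible, by the mean value theorem. So $|h'|\le w^{-1/2}$ on some interval $[x_0,x_0+\sqrt w\,]$.

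Put $w_1=\sqrt w/2$ and
\[
\varphi(s)=E(x_0+h(x_0)s)/E(x_0)\qquad(0\le s\le w_1).
\]
Since $|h(x_0+h(x_0)s)-h(x_0)|\le h(x_0)/2$, we have $\varphi(0)=1$ and $\frac23\varphi\le\varphi'\le2\varphi$. The mean value theorem gives, within the domain,
\[
\varphi(s)\ge 1+\tfrac23s,\qquad \varphi(s+1)\ge\tfrac53\varphi(s),\qquad \varphi(s+\tfrac14)\le2\varphi(s).
\]
So $\varphi$ is increasing, $\varphi(s+5)\ge10\varphi(s)$, and $\varphi(s)$ is infinite exactly when $s$ is.

For a sequence $d=(d_n)_{n<\omega}$ of infinite elements of $[0,w_1]$, put
\[
J_n(d)=[\,d_n-2\varphi(d_{n+1}),\ d_n-\varphi(d_{n+1})\,].
\]
If $c$ is another such sequence and $c_n\in J_n(d)$ for all $n$, then $c_{n+1}\le d_{n+1}-5$. Hence
\begin{equation}\label{shrink}
J_n(c)\subseteq[\,c_n-\tfrac15\varphi(d_{n+1}),\ c_n\,].
\end{equation}

Suppose there is no symmetric cut. We define sequences $d^\alpha$, for all ordinals $\alpha$, such that $J_n(d^\alpha)$ lies in the interior of $J_n(d^\beta)$ whenever $\beta<\alpha$. This is absurd, as the structure is a set.

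Let $d^0_0=w_1$, and choose $d^0_{n+1}$ with $\varphi(d^0_{n+1})=d^0_n/4$. These elements exist and are infinite. The interval $J_n(d^0)=[d^0_n/2,3d^0_n/4]$ consists of infinite elements of $[0,w_1]$, and all later choices are made inside it.

Given $d^\beta$, let $m$ and $\ell=\varphi(d^\beta_{n+1})$ be the midpoint and the length of $J_n(d^\beta)$, and put $d^{\beta+1}_n=m$. By \eqref{shrink},
\[
J_n(d^{\beta+1})\subseteq[m-\ell/5,\,m],
\]
which lies in the interior of $J_n(d^\beta)$.

At a limit $\alpha$, choose $d^\alpha_n\in\bigcap_{\beta<\alpha}J_n(d^\beta)$, using \ref{basic}(4). Fix $\beta<\alpha$ and $n$, with $m$ and $\ell$ as before. Then $d^\alpha_n\in J_n(d^{\beta+1})\subseteq[m-\ell/5,m]$. Applying \eqref{shrink} to $d^\alpha$ and $d^\beta$ gives
\[
J_n(d^\alpha)\subseteq[m-2\ell/5,\,m],
\]
which again lies in the interior of $J_n(d^\beta)$.
\end{proof}

\begin{thebibliography}{KKS97}

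\bibitem[BP]{BP} Y. Baisalov and B. Poizat, \emph{Paires de structures o-minimales}, J. Symbolic Logic 63 (1998), 570--578.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem[EPR]{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. 14 (2014); arXiv:1110.6581.

\bibitem[Fr]{Fr} P. Freni, \emph{$T$-convexity, weakly immediate types, and $T$-$\lambda$-spherical completions of o-minimal structures}, arXiv:2404.07646.

\bibitem[FM]{FM} P. Freni and A. Matthews, \emph{Residually constructible extensions}, arXiv:2501.10033.

\bibitem[KKS97]{KKS97} F.-V. Kuhlmann, S. Kuhlmann and S. Shelah, \emph{Exponentiation in power series fields}, Proc. Amer. Math. Soc. 125 (1997), 3177--3183.

\bibitem[KKS15]{KKS15} K. Kuhlmann, F.-V. Kuhlmann and S. Shelah, \emph{Symmetrically complete ordered sets, abelian groups and fields}, Israel J. Math. 208 (2015); arXiv:1308.0780.

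\bibitem[MS]{MS} M. Malliaris and S. Shelah, \emph{Model-theoretic applications of cofinality spectrum problems}, Israel J. Math. 220 (2017); arXiv:1503.08338.

\bibitem[Mi94]{Mi94} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.

\bibitem[Mi96]{Mi96} C. Miller, \emph{A growth dichotomy for o-minimal expansions of ordered fields}, in: Logic: from foundations to applications, Oxford University Press, 1996, 385--399.

\bibitem[MiS]{MiS} C. Miller and S. Starchenko, \emph{A growth dichotomy for o-minimal expansions of ordered groups}, Trans. Amer. Math. Soc. 350 (1998), 3505--3521.

\bibitem[OPP]{OPP} M. Otero, Y. Peterzil and A. Pillay, \emph{On groups and rings definable in o-minimal expansions of real closed fields}, Bull. London Math. Soc. 28 (1996), 7--14.

\bibitem[PeS]{PeS} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998), 481--523.

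\bibitem[PiS]{PiS} A. Pillay and C. Steinhorn, \emph{Definable sets in ordered structures. I}, Trans. Amer. Math. Soc. 295 (1986), 565--592.

\bibitem[Sh405]{Sh405} S. Shelah, \emph{Vive la diff\'erence II. The Ax--Kochen isomorphism theorem}, Israel J. Math. 85 (1994), 351--390.

\bibitem[Sh757]{Sh757} S. Shelah, \emph{Quite complete real closed fields}, Israel J. Math. 142 (2004), 261--272; revised version of April 2016, arXiv:math/0112212.

\bibitem[Sh783]{Sh783} S. Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009), 1--60.

\bibitem[Wi]{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
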